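# Relating Presentation and Time Warping Distances via Ordered Merge Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** The interleaving distance records only the largest difference between two merge trees. Its $\ell^p$-analogue, the $p$-presentation distance, is sensitive to all differences and is the largest $\ell^p$-stable distance, but it is NP-hard to compute. For ordered merge trees, efficiently computable stable metrics are known for $p=1$ and $p=\infty$.

We treat the entire range in between. For every fixed $1<p<\infty$, we compute a $(1+\varepsilon)$-approximation of the largest $\ell^p$-stable metric on ordered merge trees in near-quadratic time. This metric is an infimum over arbitrarily long chains of intermediate trees. We replace the chains by an exact series-parallel formula, and show that this formula can be balanced with almost no loss when $p>1$. The same method approximates the largest pseudometric below dynamic time warping, in any fixed dimension.

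## 1 Introduction

A merge tree records how the components of the sublevel sets of a function appear and merge. The standard distance between merge trees is the interleaving distance [15], which is NP-hard to compute [1]. Beurskens, Ophelders, Speckmann and Verbeek [3] removed this obstacle for data with an intrinsic order. They showed that an order-preserving interleaving distance equals the Fréchet distance between two 1D curves, and hence can be computed in near-quadratic time.

A second obstacle remains, as they point out. A bottleneck distance says little about the parts of the trees away from the bottleneck. For barcodes, the usual remedy is the $p$-Wasserstein distance, often with $p=2$. Cardona, Curry, Lam and Lesnick [7] introduced its counterpart for merge trees, the *$p$-presentation distance*. They proved that it is the largest $\ell^p$-stable distance and asked about its complexity. It is NP-hard for every $p$ [4]. We ask whether an order makes this distance tractable too.

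For $p=\infty$, one matching between the curves determines the distance. For finite $p$ this fails. Consider the sequence $(0,1,\dots,0,1)$ of length $n$ and the sequence $(M)$, for large $M$. Every direct matching costs at least $n^{1/p}(M-1)$. If we first collapse the zigzag to a point and then move that point, we pay at most $n^{1/p}+M$. An algorithm must therefore optimise over intermediate curves, whose number and shape are unknown.

**Contributions.** We define the *monotone $p$-presentation distance*, the largest $\ell^p$-stable metric on ordered merge trees. For trees with $n$ and $m$ leaves and $1<p<\infty$, we compute a $(1+\varepsilon)$-approximation deterministically in time
$$nm\cdot\big(p\,\varepsilon^{-1}\log(n+m)\big)^{O(p/(p-1))}.$$
We also give a fully polynomial approximation scheme that is uniform over $1\le p<\infty$. To our knowledge, earlier algorithms yield only polynomial approximation factors for fixed $1<p<\infty$.

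Dynamic time warping (DTW) violates the triangle inequality, and the largest pseudometric below it is its canonical repair. We approximate this pseudometric in near-quadratic time as well, in any fixed dimension. Our algorithms are not exact, and they do not apply to unordered trees.

Section 2 fixes notation, and Section 3 translates the distance between trees into a distance between curves. In Section 4 we derive an exact formula for it. Section 5 approximates all single-curve terms of the formula in near-linear total time, and Section 6 combines them.

**Related work.** Presentation distances originate with Bjerkevik and Lesnick [5]. Besides [3, 7], the closest work is the DOPE distance of Tralie et al. [17], an $\ell^1$-stable edit distance for time series and ordered merge trees that takes quadratic time. The move-split-merge metric of Stefan, Athitsos and Das [16] is also defined by chains of edits with additive costs. Their normal form for such chains is a precursor of Theorem 7, for $p=1$. Lemire [14] quantified the failure of the triangle inequality for DTW, and Jain [13] studied DTW modulo repeated entries. For recent approximations of the Fréchet distance, see [11, 12].

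Our funnels resemble Gilbert's branched transport networks [9]. Lemma 12 uses the familiar heavy-path decomposition. Storing only the furthest endpoint for each rounded budget is a device from histogram approximation [10].

## 2 Preliminaries

We write $\|\cdot\|$ for the $\ell^p$-norm and $a\oplus b=\|(a,b)\|$ for $a,b\ge0$. We often use Minkowski's inequality in the form
$$(a+a')\oplus(b+b')\le(a\oplus b)+(a'\oplus b').$$
Arithmetic operations, rounding, powers and logarithms take unit time.

**Ordered merge trees.** A *merge tree* is a finite rooted tree with a height function that increases strictly towards a root at infinity. It is *ordered* if its leaves have a total order in which the leaves below any point are consecutive [3]. We identify isomorphic ordered merge trees. Such a tree $T$ is determined by its *critical sequence* $x(T)=(a_1,b_1,\dots,b_{k-1},a_k)$. Here $a_i$ is the height of the $i$-th leaf, and $b_i$ is the height at which leaves $i$ and $i+1$ merge.

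**Sequences.** A *sequence* $z$ is a non-empty finite list of reals, which we also view as a piecewise linear 1D curve. The sublevel sets of this curve, ordered from left to right, define an ordered merge tree $T(z)$. A *block* is a contiguous subsequence, and juxtaposition denotes concatenation.

A *duplication* repeats an entry. An *insertion* places a new value between two consecutive entries, where the value lies weakly between theirs. A *refinement* of $z$ results from any number of duplications and insertions. It thus consists of *original* and *inserted* entries. It is monotone between consecutive original entries, and constant before the first and after the last. Two refinements of $z$ have a common refinement, obtained by merging the sorted lists on each edge.

A *slide* replaces $z$ by a sequence $z'$ of the same length, at cost $\|z-z'\|$.

**Definition 1.** The distance $W_p(x,y)$ is the infimum cost of a chain from $x$ to $y$ that consists of slides, duplications and inverse duplications. The distance $D_p(x,y)$ is defined in the same way, but also allows insertions and their inverses. Only slides have a cost.

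The distance $\mathrm{DTW}_p(x,y)$ is the least cost of such a chain with just one slide, preceded by duplications and followed by inverse duplications. Hence $W_p$ is the largest pseudometric below $\mathrm{DTW}_p$. Likewise, $D_p$ is the largest pseudometric that is bounded by the cost of slides and vanishes between a sequence and its refinements.

**Fréchet distance.** Let $d_F$ be the Fréchet distance. For sequences of lengths $n$ and $m$, with $N=n+m$, it can be computed in $O(nm\log N)$ time [2]. The discrete Fréchet distance takes $O(nm)$ time [8].

**Lemma 2.** *We have $d_F\le D_p\le N^{1/p}d_F$. The same inequalities relate $W_p$ to the discrete Fréchet distance.*

*Proof.* The pseudometric $d_F$ is invariant under refinement and bounded by the cost of a slide, so $d_F\le D_p$. Conversely, take a matching of cost $\delta$, and select one matched pair of points for each vertex. These at most $N$ pairs form refinements of the two sequences, related by a slide of cost at most $N^{1/p}\delta$. The discrete case is identical. ∎

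## 3 An Order-Preserving Presentation Distance

A *presentation* is a sequence $f=(a_1,b_1,\dots,b_{k-1},a_k)$ with $b_i\ge\max(a_i,a_{i+1})$. In the terms of [7], it is a monotone cellular function on a path.

**Definition 3.** The *monotone $p$-presentation distance* $d^p_{\mathrm{MI}}$ is the largest pseudometric on ordered merge trees such that $d^p_{\mathrm{MI}}(T(f),T(g))\le\|f-g\|$ for all presentations $f,g$ of equal length.

Equivalently, it is the infimum of $\sum_s\|f_s-g_s\|$ over chains of such pairs that connect the two trees and satisfy $T(g_s)=T(f_{s+1})$. The unordered $p$-presentation distance satisfies the same inequality and dominates the $p$-Wasserstein distance between barcodes [7, Theorem 1.2]. So $d^p_{\mathrm{MI}}$ dominates both.

**Theorem 4.** *Let $H$ be at least every entry of $x(T)$ and $x(T')$. Then*
$$d^p_{\mathrm{MI}}(T,T')=D_p\big(H\,x(T)\,H,\;H\,x(T')\,H\big).$$

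*Proof.* We first show that $d^p_{\mathrm{MI}}(T(z),T(z'))\le\|z-z'\|$ for arbitrary sequences of equal length. Interpolate linearly from $z$ to $z'$. Divide the interpolation into finitely many closed time intervals, on each of which every edge is weakly ascending throughout or weakly descending throughout. Imagine an extra descending edge at the start and an extra ascending edge at the end.

On one time interval, the entries where the direction changes form a fixed subsequence, and this subsequence is a presentation of the current tree. An interval of duration $\tau$ therefore contributes at most $\tau\|z-z'\|$. This proves the claim. Refinement does not change $T(z)$, so the inequality "$\le$" follows.

For the converse, take a chain of presentations, and let $H'\ge H$ bound all its entries. We claim that $H'fH'$ refines $H'x(T(f))H'$ for every $f$ in the chain. If some $b_i$ equals an adjacent $a$-entry, then both lie on a monotone stretch of $H'fH'$. Removing them leaves a presentation of the same tree. When no such pair remains, the presentation is the critical sequence.

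Padding with $H'$ thus gives a chain as in Definition 1, of the same cost. Finally, apply $v\mapsto\min(v,H)$ to every entry. This preserves refinements and does not increase the cost of slides. ∎

By Lemma 2, $d^p_{\mathrm{MI}}$ is a metric. For $p=\infty$ it is the Fréchet distance between the induced curves, which is the monotone interleaving distance [3]. From now on, $1\le p<\infty$.

## 4 Relation to Time Warping

We show that an optimal chain only needs to contract blocks of $x$ to points, and then expand these points to blocks of $y$.

**Definition 5.** A *funnel* for a sequence $X$ has an *apex* and a *value*, and is built by the following operations.

- *Leaf.* The sequence $(a)$ has a funnel with apex $a$ and value $0$.
- *Move.* Moving the apex from $u$ to $v$ adds $|u-v|$ to the value.
- *Join.* Funnels for $X'$ and $X''$ with the same apex and values $\Lambda',\Lambda''$ give a funnel for $X'X''$ with that apex and value $\Lambda'\oplus\Lambda''$.

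We denote by $L(X,v)$ the infimum value of a funnel for $X$ with apex $v$.

**Lemma 6.** *The function $L$ has the following properties.*

1. *$L(X,v)\le L(X,u)+|u-v|$ and $L(X'X'',v)\le L(X',v)\oplus L(X'',v)$.*
2. *Deleting entries does not increase $L$, provided one remains. In particular, $|a-v|\le L(X,v)$ for every entry $a$ of $X$.*
3. *Duplication does not change $L$.*
4. *If $X$ and $X'$ have equal length, then $L(X',v)\le L(X,v)+\|X-X'\|$.*

*Proof.* Property 1 is immediate. For property 2, delete the corresponding leaves and drop each join with an empty side. For property 3, replace a leaf by the join of two equal leaves, and use property 2 for the converse. For property 4, replace each leaf $a$ by the new leaf $a'$ followed by a move to $a$. Then induct over the funnel, using Minkowski's inequality at joins. ∎

An *hourglass* is a triple $(X,v,Y)$, with cost $L(X,v)+L(Y,v)$. A *decomposition* of $(x,y)$ is a list of hourglasses $(X_s,v_s,Y_s)$ with $x=X_1\cdots X_k$ and $y=Y_1\cdots Y_k$. Its cost is the $\ell^p$-norm of the costs of its hourglasses. Let $h(x,y)$ be the infimum cost of a decomposition.

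**Theorem 7.** $W_p(x,y)=h(x,y)$.

We prove the two inequalities separately.

### 4.1 From hourglasses to chains.

**Lemma 8.** $W_p(x,y)\le h(x,y)$.

*Proof.* We first show that
$$W_p(XX',YY')\le W_p(X,Y)\oplus W_p(X',Y').\tag{1}$$
Take chains from $X$ to $Y$ and from $X'$ to $Y'$, of costs $\alpha$ and $\alpha'$. Run both at constant speed during the time interval $[0,1]$, performing slides by linear interpolation. Between consecutive events at distance $\tau$, the concatenation undergoes a slide of cost $\tau(\alpha\oplus\alpha')$. Summing gives (1).

Induction over a funnel now yields $W_p(X,(v))\le L(X,v)$. At a join, we apply (1) and then replace $(v,v)$ by $(v)$. Hence $W_p(X,Y)$ is at most the cost of any hourglass $(X,v,Y)$, and (1) completes the proof. ∎

### 4.2 From chains to hourglasses.

**Lemma 9.** $h(x,y)\le W_p(x,y)$.

*Proof.* Since $h(x,x)=0$, it suffices to show that one step applied to $y$ increases $h(x,y)$ by at most the cost of that step. For a slide, this follows from Lemma 6(4) and Minkowski's inequality. For a duplication, it follows from Lemma 6(3).

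It remains to remove one of two equal adjacent entries $c$. If one of them lies in a block with other entries, we delete that one and apply Lemma 6(2). Otherwise they form consecutive hourglasses $(X,v,(c))$ and $(X',v',(c))$. We replace these by $(XX',c,(c))$. By Lemma 6(1), its cost is at most
$$\big(L(X,v)+|v-c|\big)\oplus\big(L(X',v')+|v'-c|\big),$$
so the total cost does not increase. ∎

Lemmas 8 and 9 prove Theorem 7.

### 4.3 From curves to alignments.

We next show that all insertions can be made at the two ends of a chain. This step uses that the curves are one-dimensional.

**Lemma 10.** *Suppose that $W_p(x,y)<\alpha$ and that $\hat y$ refines $y$. Then $W_p(\hat x,\hat y)<\alpha$ for some refinement $\hat x$ of $x$.*

*Proof.* Follow a chain from $y$ to $x$ of cost less than $\alpha$, while maintaining a refinement of the current sequence. At a duplication, duplicate the same entry in the refinement. At an inverse duplication, do nothing.

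Perform a slide by linear interpolation of the original entries, and keep the inserted entries stationary. Whenever an inserted entry equals an endpoint of its edge, monotonicity makes it part of a run of duplicates, and we remove it. We do this at the start of the slide too, including before the first and after the last original entry. Each remaining inserted entry lies strictly between the endpoints of its edge, so we always have a refinement. There are finitely many removals, and the inserted entries add no cost. ∎

An *alignment* of $x$ and $y$ is a decomposition of refinements of $x$ and $y$ in which every hourglass has one of three types.

- A *match* has only original entries.
- An *$x$-collapse* $(X,c,(c))$ has a block $X$ of original entries of $x$ and one entry $c$ inserted in $y$. Its cost is $L(X,c)$.
- A *$y$-collapse* is symmetric.

An alignment has at most $N$ hourglasses.

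**Theorem 11.** *$D_p(x,y)$ is the infimum cost of an alignment.*

*Proof.* Let $G(x,y)$ be the infimum of $W_p(\hat x,\hat y)$ over refinements. Clearly $D_p\le G$. Moreover, $G$ satisfies the triangle inequality. Indeed, given pairs of refinements for $(x,y)$ and for $(y,z)$, take a common refinement of the two refinements of $y$, and apply Lemma 10 to both pairs. Since $G$ is symmetric, vanishes under refinement and is bounded by the cost of slides, we get $G=D_p$.

Now apply Theorem 7 to $\hat x$ and $\hat y$. Delete every hourglass without original entries. In each remaining block, keep only the original entries, or a single inserted entry if there are none. The results are still refinements, and by Lemma 6(2) the cost does not increase. If a block is a single inserted entry $c$, Lemma 6(1) lets us take $c$ as the apex. This gives an alignment. ∎

## 5 Approximating Funnels

A funnel can have linear depth, so rounding at every join could accumulate a large error. We first split a funnel into parts whose values are smaller by a factor $1-\delta$. For $p>1$, the relative loss is much smaller than $\delta$.

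### 5.1 Splitting a funnel.

**Lemma 12.** *Let $p>1$, $0<\delta\le1/(3p)$ and $\beta=(p\delta)^{1-1/p}$. Suppose that $X$ has a funnel with apex $v$ and value $\Lambda>0$. Then there are a point $w$ and a split $X=X_1X_2X_3X_4$ with the following property. The parts have funnels with apexes $v,w,w,v$ and values $\Lambda_1,\dots,\Lambda_4\le(1-\delta)\Lambda$, such that*
$$\Lambda_1\oplus\big((\Lambda_2\oplus\Lambda_3)+|w-v|\big)\oplus\Lambda_4\le(1+6\delta\beta)\Lambda .$$
*Parts may be empty, in which case their value is $0$.*

*Proof.* Undo the operations of the funnel, last first, while keeping the value at least $(1-\delta)\Lambda$.

- At a move, undo it entirely if possible. Otherwise, undo it until the value equals $(1-\delta)\Lambda$ and stop. The current sequence is $X_2$, and $X_3$ is empty.
- At a join, continue into the part of larger value if possible, and set the other part aside. Otherwise, stop and call the two parts $X_2$ and $X_3$.

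Leaves have value $0$, so the process stops. Let $w$ be the final apex, and put $\mu=\Lambda_2\oplus\Lambda_3\ge(1-\delta)\Lambda$. Let $X_1$ and $X_4$ consist of the parts set aside on the left and on the right. Let $C_1$ and $C_4$ be the $\ell^p$-norms of the values of those parts, and let $d\ge|w-v|$ be the total length of the undone moves. We claim that
$$\Lambda^p\ge(\mu+d)^p+C_1^p+C_4^p.\tag{2}$$
Replay the undone operations, updating all quantities as we go. Initially there is equality. A join adds the same term to both sides. A move of length $g$ increases the left side at least as much as the right, because the current value is at least $\mu+d$ and $t\mapsto(t+g)^p-t^p$ is non-decreasing. This proves (2). It follows that $d\le\delta\Lambda$ and $C_1^p,C_4^p\le(1-(1-\delta)^p)\Lambda^p\le p\delta\Lambda^p$.

To obtain a funnel for $X_1$, start with the innermost part set aside on the left, and replay the subsequent moves and left joins. Its apex is $v$. Since $(a+g)\oplus c\le(a\oplus c)+g$, its value satisfies
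$$\Lambda_1\le C_1+d\le\theta\Lambda,\qquad\text{where }\theta=(p\delta)^{1/p}+\delta .$$
We have $\theta\le1-\delta$, because $(1-2\delta)^p\ge1-2p\delta\ge p\delta$. We also have $\theta^{p-1}=\beta(1+\beta/p)^{p-1}\le3\beta$. Therefore
$$\Lambda_1^p\le C_1^p+pd(\theta\Lambda)^{p-1}\le C_1^p+3p\delta\beta\Lambda^p .$$
The same holds for $X_4$. By (2), the $p$-th power of the expression in the lemma is at most $(1+6p\delta\beta)\Lambda^p\le(1+6\delta\beta)^p\Lambda^p$. ∎

### 5.2 Labels.

In this subsection, $x$ is an integer sequence of length $n$ whose consecutive entries are distinct. By Lemma 6(2), every block $X$ with at least two entries has $L(X,v)\ge1/2$.

Fix $0<\xi\le1/7$. A *budget* is a number $(1+\xi)^k/2$ with $k\ge0$ an integer. A *label* is a pair $(u,r)$, where either $r=0$ and $u$ is an integer, or $r$ is a budget and $u$ is a multiple of $\xi r$. Blocks *carry* labels according to three rules.

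- **(R1)** A single entry $a$ carries $(a,0)$.
- **(R2)** If $X$ carries $(u',r')$, with $r'<r$ and $r'+|u'-u|\le r$, then $X$ carries $(u,r)$.
- **(R3)** If adjacent blocks $X',X''$ carry $(u',r'),(u'',r'')$, with $r',r''<r$ and $(r'+|u'-u|)\oplus(r''+|u''-u|)\le r$, then $X'X''$ carries $(u,r)$.

Two facts follow by induction over the rules. First, if $X$ carries $(u,r)$, then $L(X,u)\le r$. Second, every sub-block of $X$ then carries $(u,r)$ as well. For (R3), a sub-block either meets both parts or is covered by (R2).

For $U\ge2$, each entry carries at most $\ell=O(\xi^{-2}\log U)$ labels with $r\le U$. For a label carried by $x_i$, let $R_x(i,u,r)$ be the largest $j$ such that $(x_i,\dots,x_j)$ carries it.

**Lemma 13.** *All values $R_x(i,u,r)$ with $r\le U$ can be computed in $O(n\ell^3)$ time.*

*Proof.* Process the labels by increasing $r$, starting with $R_x(i,x_i,0)=i$. For $r>0$, try each label $(u',r')$ of $x_i$ that satisfies (R2), and record $k=R_x(i,u',r')$. If $k<n$, also record $R_x(k+1,u'',r'')$ for each label of $x_{k+1}$ that satisfies (R3). Return the largest recorded index.

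Every recorded index is valid. Conversely, suppose that (R3) derives the label for a block ending at $j$. Its first part ends at or before $k$. Either $j\le k$, or $(x_{k+1},\dots,x_j)$ is a sub-block of its second part. In both cases we record an index of at least $j$. The same holds if the last rule is (R2). ∎

Define $\lambda(X,v)$ as the minimum of $r+|u-v|$ over the labels carried by $X$. Then $\lambda\ge L$, and $\lambda$ is $1$-Lipschitz in $v$. For a single entry, $\lambda=L$.

**Lemma 14.** *For adjacent blocks, $\lambda(X'X'',v)\le(1+3\xi)\big(\lambda(X',v)\oplus\lambda(X'',v)\big)$.*

*Proof.* Let $B=\lambda(X',v)\oplus\lambda(X'',v)\ge L(X'X'',v)\ge1/2$. Choose the least budget $r\ge B/(1-\xi)$, and a multiple $u$ of $\xi r$ with $|u-v|\le\xi r/2$. The labels that attain the two minima satisfy (R3), since $B+\xi r\le r$. Hence
$$\lambda(X'X'',v)\le(1+\xi/2)\,r\le\frac{(1+\xi/2)(1+\xi)}{1-\xi}B\le(1+3\xi)B.\qquad∎$$

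Let $0<\varepsilon\le1/10$. For $p>1$, set
$$\beta=\frac{\varepsilon}{60\ln(2U)},\qquad\delta=\frac{\beta^{p/(p-1)}}{p},\qquad\xi=\delta\beta.\tag{3}$$

**Lemma 15.** *With the parameters (3), we have $\lambda(X,v)\le(1+\varepsilon)L(X,v)$ whenever $L(X,v)<U$. The same holds for every $p\ge1$ if $\xi\le\varepsilon/(6n)$.*

*Proof.* We show by induction on $k$ that a funnel with apex $v$ and value $\Lambda$, where $(1-\delta)^k\Lambda<1/2$, implies $\lambda(X,v)\le e^{15\xi k}\Lambda$.

If $\Lambda<1/2$, then $X$ is a single entry and the claim holds. This covers $k=0$. Otherwise, apply Lemma 12. The four parts satisfy the hypothesis for $k-1$. Join $X_2$ and $X_3$ at $w$, move to $v$, and join $X_1$ and $X_4$. At most three applications of Lemma 14 give
$$\lambda(X,v)\le(1+3\xi)^3(1+6\xi)\,e^{15\xi(k-1)}\Lambda\le e^{15\xi k}\Lambda .$$
For $\Lambda<U$ we can take $k\le1+\delta^{-1}\ln(2U)$. The factor is then at most $e^{30\beta\ln(2U)}=e^{\varepsilon/2}\le1+\varepsilon$.

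For the second statement, apply Lemma 14 at each of the fewer than $n$ joins of a funnel. The factor is at most $(1+3\xi)^n\le e^{\varepsilon/2}$. ∎

## 6 Computing the Distance

We now prove the main result.

**Theorem 16.** *Let $x$ and $y$ have lengths $n$ and $m$, and let $N=n+m$. For $1<p<\infty$ and $0<\varepsilon\le1/10$, we can compute a number between $D_p(x,y)$ and $(1+\varepsilon)D_p(x,y)$ in time*
$$nm\cdot(p\,\varepsilon^{-1}\log N)^{O(p/(p-1))}.$$
*For all $1\le p<\infty$, we can also do so in time $(N/\varepsilon)^{O(1)}$, with an absolute exponent.*

We obtain a factor $1+O(\varepsilon)$, which suffices after rescaling $\varepsilon$.

**Rounding.** Compute $d_F(x,y)$. If it is zero, then so is $D_p(x,y)$. Otherwise, scale the input so that $d_F(x,y)=N/\varepsilon$. Let $D$ be the scaled value of $D_p(x,y)$. By Lemma 2, $N/\varepsilon\le D\le N^2/\varepsilon$.

Round all entries down to integers and remove consecutive duplicates. This changes $D_p$ by at most $N$. From here on, $x$ and $y$ denote the rounded sequences and $n,m$ their lengths, while $N$ is unchanged.

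By Theorem 11, there is an alignment of cost at most $D+N+1$. Round its inserted entries down as well. This preserves the refinements and adds at most $N$ to the cost. We obtain an alignment $\mathcal A$ with integer inserted entries and
$$\operatorname{cost}(\mathcal A)\le D+2N+1\le\min\{(1+3\varepsilon)D,\;3N^2/\varepsilon\}.\tag{4}$$
Set $U=6N^2/\varepsilon$. Choose $\xi$ by (3) for the first time bound, and $\xi=\varepsilon/(6N)$ for the second. In both cases $\xi\le\varepsilon/2$. Compute $R_x$ and $R_y$. Below, all labels have $r\le U$.

**The alignment graph.** Put $x_0=x_1$ and $x_{n+1}=x_n$, and likewise for $y$. A node $(i,j,\tau)$ represents a partial alignment that has used $i$ entries of $x$ and $j$ entries of $y$.

The *tag* $\tau$ is empty, unless the last hourglass was a collapse. In that case it records the inserted value and the sequence in which it was inserted. The *current value* on $y$ is the recorded value if it was inserted in $y$, and $y_j$ otherwise. The current value on $x$ is symmetric.

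A node has the following outgoing edges, whenever the required entries exist.

- *Match.* Choose labels $(u,r)$ of $x_{i+1}$ and $(u',r')$ of $y_{j+1}$. Add an edge of weight $(r+|u-u'|+r')^p$ to each node $(i',j',\emptyset)$ with $i<i'\le R_x(i+1,u,r)$ and $j<j'\le R_y(j+1,u',r')$.
- *$x$-collapse.* Choose a label $(u,r)$ of $x_{i+1}$, and a value $c\in\{u,y_{j+1}\}$ that lies weakly between the current value on $y$ and $y_{j+1}$. Add an edge of weight $(r+|u-c|)^p$ to each node $(i',j,\text{“}c\text{ in }y\text{”})$ with $i<i'\le R_x(i+1,u,r)$.
- *$y$-collapse.* These edges are symmetric.

Let $S$ be the least weight of a path from $(0,0,\emptyset)$ to a node $(n,m,\tau)$.

### 6.1 From paths to alignments.

**Lemma 17.** $D_p(x,y)\le S^{1/p}$.

*Proof.* The edges of a path partition $x$ and $y$ into blocks and specify inserted entries. The condition on $c$ ensures that the inserted entries on each edge of a curve are in monotone order, so we obtain refinements. Each block carries the label chosen for it. By Lemma 6(1), each weight is therefore at least the $p$-th power of the cost of a corresponding hourglass. Now apply Theorem 11. ∎

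### 6.2 From alignments to paths.

Rounding inserted entries independently could destroy their order. We therefore first group collapses to make room for rounding.

**Lemma 18.** $S^{1/p}\le(1+\varepsilon)^4\operatorname{cost}(\mathcal A)$.

*Proof.* By (4), every value of $L$ below is less than $U$, and every budget is at most $U$. For a match $(X,v,Y)$, take labels that attain $\lambda(X,v)$ and $\lambda(Y,v)$. By Lemma 15, they give an edge whose weight has $p$-th root at most $1+\varepsilon$ times the cost of the match.

Next, consider all $x$-collapses that insert into one edge of $y$, from $y_j$ to $y_{j+1}$. They are consecutive in $\mathcal A$, since every other type of hourglass uses an entry of $y$. By symmetry, assume $y_j\le y_{j+1}$. Let their blocks be $X_1,\dots,X_s$, their costs $\Lambda_1,\dots,\Lambda_s$, and their inserted values $c_1\le\dots\le c_s$. Put $c_{s+1}=y_{j+1}$.

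We form groups from left to right. A group that starts at $k$ ends at the least $l\in[k,s]$ such that
$$c_{l+1}-c_k\ge\varepsilon C,\qquad\text{where }C=\Lambda_k\oplus\dots\oplus\Lambda_l.\tag{5}$$
If there is no such index, it ends at $l=s$. In either case $c_l-c_k\le\varepsilon C$. Let $X=X_k\cdots X_l$. Joining these blocks from right to left, while moving the apex from $c_l$ to $c_k$, shows that
$$L(X,c_k)\le C+(c_l-c_k)\le(1+\varepsilon)C.$$
We represent the group by one edge, and distinguish three cases.

*Case 1: (5) fails.* Then $L(X,y_{j+1})\le(1+2\varepsilon)C$. We insert $y_{j+1}$ and use a label that attains $\lambda(X,y_{j+1})\le(1+\varepsilon)^3C$.

*Case 2: $C=0$.* Then $X$ is the single entry $c_k$. We insert $c_k$ and use the label $(c_k,0)$.

*Case 3: (5) holds and $C>0$.* All entries are integers, so $C\ge1$. Let $r$ be the least budget with $r\ge(1+\varepsilon)^3C$. Then $r\le(1+\varepsilon)^4C\le2C$, so $\xi r\le\varepsilon C$. Hence the interval $[c_k,c_k+\varepsilon C]$ contains a multiple $u$ of $\xi r$. Since $\lambda(X,c_k)\le(1+\varepsilon)^2C$, rule (R2) shows that $X$ carries $(u,r)$. We insert $u$ and use this label.

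In each case the inserted value lies in $[c_k,c_{l+1}]$, so the inserted values remain in order. The edge has weight at most $((1+\varepsilon)^4C)^p$. Treating the $y$-collapses symmetrically and summing the weights completes the proof. ∎

Combining Lemmas 17 and 18 with (4), we obtain
$$D\le S^{1/p}+N\le(1+O(\varepsilon))D.$$

**Running time.** A value inserted in $y$ at a node $(i,j,\tau)$ is either $y_{j+1}$ or the point of a label of $x_i$. The symmetric statement holds for $x$. So there are $O(nm\ell)$ nodes.

The edges leaving a node form $O(\ell^2)$ families. Each family has a common weight and tag, and its targets fill a box of index pairs. We partition each box into $O(\log^2N)$ dyadic boxes. For each dyadic box and tag that occur, we add an auxiliary node with zero-weight edges to its two halves, recursively down to the actual nodes. Charging a dyadic box to its lower left node shows that there are $O(nm\ell\log^2N)$ auxiliary nodes.

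Constructing this graph and running Dijkstra's algorithm takes $O(nm\ell^3\log^2N\log(N\ell))$ time. Substituting the two choices of $\xi$ proves Theorem 16. By Theorem 4, we obtain the result for trees.

**Corollary 19.** *For ordered merge trees with $n$ and $m$ leaves, the distance $d^p_{\mathrm{MI}}$ can be approximated within a factor $1+\varepsilon$ in the time bounds of Theorem 16.*

The quadratic term in Theorem 16 is conditionally necessary for a bound with this dependence on $p$. For $p=\log_2N$, Lemma 2 turns a $(1+\varepsilon)$-approximation of $D_p$ into a $2(1+\varepsilon)$-approximation of the 1D Fréchet distance. Under the Orthogonal Vectors hypothesis, no factor below $3$ is possible in strongly subquadratic time [6].

### 6.3 Time warping in higher dimensions.

For sequences in $\mathbb R^d$, let the cost of a slide be the $\ell^p$-norm of the Euclidean displacements.

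**Theorem 20.** *For fixed $d$ and $1<p<\infty$, the largest pseudometric below $\mathrm{DTW}_p$ on sequences in $\mathbb R^d$ can be approximated within a factor $1+\varepsilon$ in time $nm\cdot(\varepsilon^{-1}\log N)^{O(1)}$.*

*Proof.* The proofs of Theorem 7, Lemma 12 and the discrete part of Lemma 2 hold in any normed space. Scale the discrete Fréchet distance to $\sqrt d\,N/\varepsilon$, round to $\mathbb Z^d$, and multiply $U$ by $\sqrt d$.

For a budget $r$, take label points from $(\xi r/\sqrt d)\,\mathbb Z^d$. This grid has covering radius $\xi r/2$, so Lemmas 13–15 hold with $\ell=O(\xi^{-d-1}\log U)$. Use the alignment graph with match edges only. By Theorem 7, the proofs of Lemmas 17 and 18 apply to $W_p$, with no collapses to consider. ∎

## 7 Concluding Remarks

We showed that an order on the leaves makes the universal $\ell^p$-metric on merge trees approximable in near-quadratic time, for every fixed $1<p<\infty$. The algorithm rests on two facts: chains of deformations reduce to hourglasses, and funnels can be balanced because $p>1$.

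Several questions remain. We do not know whether the distance can be computed exactly in polynomial time for $1<p<\infty$. The exponent of our polylogarithmic factor is large and grows as $p$ approaches $1$, so a practical implementation needs further ideas. The lower bound above uses $p=\log_2N$, which leaves room for a subquadratic approximation scheme when $p$ is fixed. Finally, Lemma 10 is specific to one dimension, and we leave open how to compute the analogue of $D_p$ for continuous curves in the plane.
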